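\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{claim}{Claim}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\cutrk{\rho}
\newcommand\SC{\mathcal{SC}}
\DeclareMathOperator{\scd}{sc}

\begin{document}
\title{A short proof that large rank-depth forces\\ a long path as a vertex-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Kwon, McCarty, Oum, and Wollan proved that excluding a path as a vertex-minor bounds the rank-depth, and hence the shrub-depth.
  The known proofs rely on either the grid theorem for vertex-minors or the characterization of bounded shrub-depth by forbidden induced subgraphs.
  We give a short proof whose only external ingredient is Higman's lemma.
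  The same argument finds a long path as a pivot-minor in bipartite graphs of large rank-depth.
\end{abstract}

\section{Introduction}
Long paths are the only obstruction to small tree-depth, a parameter introduced by Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO2006}.
Several versions of tree-depth have been proposed for dense graphs.
Ganian et al.~\cite{GHNOOR2012,GHNOO2019} defined \emph{shrub-depth} and \emph{SC-depth}, and DeVos, Kwon, and Oum~\cite{DKO2020} defined \emph{rank-depth}.
These papers show that the three notions are bounded on the same classes of graphs.

Paths have unbounded rank-depth, and taking a vertex-minor cannot increase rank-depth~\cite{DKO2020}.
Hlin\v{e}n\'y, Kwon, Obdr\v{z}\'alek, and Ordyniak~\cite{HKOO2016} conjectured that paths are again the only obstruction.
This was confirmed by the following theorem, in which $P_t$ is the $t$-vertex path.

\begin{theorem}[Kwon, McCarty, Oum, and Wollan~\cite{KMOW2021}]\label{thm:main}
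  For each positive integer $t$ there is an integer $N(t)$ such that $P_t$ is isomorphic to a vertex-minor of every graph whose rank-depth is at least $N(t)$.
\end{theorem}

We know of two earlier proofs.
The original one reduces to graphs of bounded rank-width by the grid theorem for vertex-minors of Geelen, Kwon, McCarty, and Wollan~\cite{GKMW2023}.
It then grows a path using Ramsey's theorem, lemmas on half-graphs, and balanced cuts of small rank.
The second is due to Ahn, Hendrey, Kwon, and Oum~\cite{AHKO2025}, who prove a stronger theorem on pivot-minors.
They start from M\"ahlmann's list of unavoidable induced subgraphs for large shrub-depth~\cite{Mahlmann2025}, which in turn rests on the characterization of shrub-depth by flip-flatness~\cite{DMT2024}.

We prove Theorem~\ref{thm:main} without any of these tools.
From~\cite{KMOW2021} we keep the plan of growing a path that is attached at one end to a graph of large depth.
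We also keep the idea of lengthening the path when that end has a twin with respect to a subgraph $Q$ of large depth.
The new point is how to find the twin.
By Higman's lemma, $Q$ can be chosen with a \emph{bounded number of vertices}, and so only boundedly many neighborhoods in $Q$ are possible.
Each time the end of a path fails to have a twin, it supplies a new neighborhood, and this cannot go on for long.
That large depth is witnessed by a small induced subgraph is known~\cite{GHNOO2019,DKO2020}; we include the short proof.

The argument also reproves the bipartite version of the theorem, for which the proof in~\cite{KMOW2021} depends on the grid theorem for binary matroids.

\begin{theorem}[Kwon, McCarty, Oum, and Wollan~\cite{KMOW2021}]\label{thm:bipartite}
  For each positive integer $t$ there is an integer $N'(t)$ such that $P_t$ is isomorphic to a pivot-minor of every bipartite graph whose rank-depth is at least $N'(t)$.
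\end{theorem}

Section~\ref{sec:prelim} contains the definitions and the facts about depth that we need.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Theorem~\ref{thm:bipartite} in Section~\ref{sec:pivot}.
Section~\ref{sec:remarks} discusses what the method does not give.

\section{Preliminaries and basic lemmas}\label{sec:prelim}
Graphs are finite and simple, and have at least one vertex.
The neighborhood of a vertex $v$ in $G$ is $N_G(v)$, and $G[X]$ is the subgraph induced on~$X$.
For $S\subseteq V(G)$, let $G\oplus S$ be the graph obtained from $G$ by reversing the adjacency of every two distinct vertices of $S$.
We call this operation a \emph{flip}.

\subsection{Vertex-minors}
\emph{Local complementation} at a vertex $v$ replaces $G$ by $G*v:=G\oplus N_G(v)$.
Graphs related by a sequence of local complementations are \emph{locally equivalent}, and the \emph{vertex-minors} of $G$ are the induced subgraphs of the graphs locally equivalent to $G$.
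We have $(G*v)[X]=G[X]*v$ whenever $v\in X$, so the vertex-minor relation is transitive.
If $G$ is connected then so is $G*v$, because both ends of each removed edge remain adjacent to $v$.

\subsection{Rank-depth and SC-depth}
The \emph{cut-rank} $\cutrk_G(X)$ of a set $X\subseteq V(G)$ is the rank, over the binary field, of the submatrix of the adjacency matrix with rows $X$ and columns $V(G)\setminus X$.
A \emph{decomposition} of $G$ is a tree $T$ whose leaves are identified with the vertices of $G$.
It has \emph{width} at most $k$ if, for each non-leaf node $u$ and each set of components of $T-u$, the vertices of $G$ lying in these components form a set of cut-rank at most $k$.
The \emph{rank-depth} of $G$ is the least $k$ for which $G$ has a decomposition whose width and radius are both at most $k$.
The one-vertex graph has rank-depth zero by convention.

It is more convenient to work with SC-depth~\cite{GHNOOR2012,GHNOO2019}.
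Let $\SC_0$ be the class of one-vertex graphs.
For $d\ge1$, let $\SC_d$ consist of all graphs
\[
  (G_1\cup\dots\cup G_m)\oplus S,
\]
where $m\ge 1$, the graphs $G_1,\dots,G_m\in\SC_{d-1}$ are vertex-disjoint, and $S$ is any set of their vertices.
Note that $\SC_{d-1}\subseteq\SC_d$.
The \emph{SC-depth} $\scd(G)$ is the least $d$ with $G\in\SC_d$.
It is finite by part (c) of the next lemma and induction on $\abs{V(G)}$.

\begin{lemma}\label{lem:basic}
  The following hold for every graph $G$.
  \begin{enumerate}[\rm (a)]
  \item $\scd(G)\le\scd(G\oplus S)+1$ for all $S\subseteq V(G)$.
  \item $\scd(G)\le\scd(C)+1$ for some component $C$ of $G$.
  \item If $\abs{V(G)}\ge2$, then $\scd(G)\le\scd(G-v)+2$ for all $v\in V(G)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Parts (a) and (b) hold because $G$ equals $(G\oplus S)\oplus S$ and is the disjoint union of its components.
  For (c), we obtain $G$ from $G-v$ by flipping $N_G(v)$, adding $v$ as an isolated vertex, and flipping $N_G(v)\cup\{v\}$.
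\end{proof}

We need only the easy direction of the equivalence between the two parameters.

\begin{lemma}\label{lem:rd}
  The rank-depth of a graph $G$ is at most $\scd(G)$.
\end{lemma}
\begin{proof}
  We show by induction on $d$ that each $G\in\SC_d$ has a rooted tree $T$ of height at most $d$ such that
  \begin{itemize}
  \item the childless nodes of $T$ are the vertices of $G$, and every other node has at least two children, and
  \item $\cutrk_G(X)\le d$ whenever $X$ is the set of vertices of $G$ in the subtrees rooted at some of the children of one node.
  \end{itemize}
  For $d=0$, take the one-node tree.
  For $d\ge 1$, write $G=U\oplus S$, where $U$ is the disjoint union of $G_1,\dots,G_m\in\SC_{d-1}$, and let $T_i$ be a tree for $G_i$.
  If $m=1$, let $T:=T_1$. Otherwise join the roots of $T_1,\dots,T_m$ to a new root.
  A set $X$ as above is either a union of sets $V(G_i)$ or arises from a node of some $T_i$, and in both cases $\cutrk_U(X)\le d-1$.
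  Flipping $S$ adds a matrix of rank at most one to the matrix defining $\cutrk_U(X)$, so $\cutrk_G(X)\le d$.

  If $\abs{V(G)}\ge2$, then $T$ is a decomposition of radius at most $d$.
  Each set in the definition of its width is a set $X$ as above or the complement of one, so the width is at most $d$ as well.
\end{proof}

\subsection{Small subgraphs of large depth}
A quasi-order $\preceq$ is a \emph{well-quasi-order} if every infinite sequence $x_1,x_2,\dots$ has indices $i<j$ with $x_i\preceq x_j$.

\begin{lemma}[Higman~\cite{Higman1952}]\label{lem:higman}
  The finite sequences of elements of a well-quasi-ordered set are well-quasi-ordered, where $(x_1,\dots,x_m)\preceq(y_1,\dots,y_{m'})$ means that there are indices $j_1<\dots<j_m$ with $x_i\preceq y_{j_i}$ for all $i$.
\end{lemma}

A graph is \emph{$\Sigma$-labeled} if each vertex carries an element of $\Sigma$.
An \emph{embedding} is a label-preserving isomorphism onto an induced subgraph.
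The next lemma is due to Ganian et al.~\cite{GHNOO2019}, in terms of shrub-depth.
The argument goes back to Ding~\cite{Ding1992}.

\begin{lemma}\label{lem:wqo}
  For each $d\ge0$ and each finite set $\Sigma$, the $\Sigma$-labeled graphs in $\SC_d$ are well-quasi-ordered by embedding.
\end{lemma}
\begin{proof}
  We use induction on $d$, for all $\Sigma$ at once. The case $d=0$ is clear.
  For $d\ge1$, encode a labeled graph $G=(G_1\cup\dots\cup G_m)\oplus S$ by the sequence $(G_1,\dots,G_m)$ of graphs in $\SC_{d-1}$, adding to each label a bit that records whether the vertex is in $S$.
  By the induction hypothesis for $\Sigma\times\{0,1\}$ and Lemma~\ref{lem:higman}, every infinite sequence of labeled graphs in $\SC_d$ has a term $G$ and a later term $G'=(G'_1\cup\dots\cup G'_{m'})\oplus S'$ such that $G_1,\dots,G_m$ embed in distinct graphs $G'_j$.
  Together these maps embed $G\oplus S$ in $G'\oplus S'$, and a vertex is in $S$ exactly when its image is in $S'$.
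  Hence they also embed $G$ in $G'$.
\end{proof}

\begin{lemma}\label{lem:small}
  For each positive integer $b$ there is an integer $n(b)$ such that every graph $G$ with $\scd(G)\ge b+1$ has a connected induced subgraph $Q$ with $\scd(Q)\ge b$ and $\abs{V(Q)}\le n(b)$.
\end{lemma}
\begin{proof}
  Call a graph \emph{critical} if its SC-depth is at least $b+1$ and all of its proper induced subgraphs have SC-depth at most $b$.
  Critical graphs belong to $\SC_{b+2}$ by Lemma~\ref{lem:basic}(c), and none is isomorphic to a proper induced subgraph of another.
  By Lemma~\ref{lem:wqo}, there are finitely many up to isomorphism.
  Let $n(b)$ be an upper bound on their numbers of vertices.
  Now $G$ has a critical induced subgraph, and by Lemma~\ref{lem:basic}(b), some component of this subgraph serves as $Q$.
\end{proof}

\section{The proof}\label{sec:proof}
The following objects appear in~\cite{KMOW2021}, in a slightly different form.
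We borrow their name from Gollin, Hendrey, Mayhew, and Oum~\cite{GHMO2021}.

An \emph{$a$-lollipop} is a connected graph $L$ together with an induced $a$-vertex path $A\ne L$ and an end $x$ of $A$, such that $x$ is the only vertex of $A$ with a neighbor outside $A$.
We call $A$ the \emph{stick}, $x$ the \emph{head}, and $L-V(A)$ the \emph{candy}.
If the candy has SC-depth at least $b$, then $L$ is an \emph{$(a,b)$-lollipop}.

A vertex $v$ of the candy $C$ has no neighbor in $A$ except possibly $x$.
Since local complementation preserves connectedness, it follows that
\begin{equation}\label{eq:lift}
  \text{$L*v$ is an $a$-lollipop with stick $A$, head $x$, and candy $C*v$.}
\end{equation}

We first show that a twin of the head lets us lengthen the stick.

\begin{lemma}\label{lem:twin}
  Let $L$ be an $a$-lollipop with head $x$ and candy $C$, and let $Q$ be a connected induced subgraph of $C$ with $\scd(Q)\ge b+2$.
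  If some $y\in V(C)\setminus V(Q)$ has the same neighbors in $Q$ as $x$, then some vertex-minor of $L$ is an $(a+1,b)$-lollipop.
\end{lemma}
\begin{proof}
  Let $A$ be the stick.
  Suppose first that $x$ has no neighbor in $Q$.
  A shortest path from $x$ to $Q$ in $L$ avoids $A-x$ and has an internal vertex.
  Together with $A$ and $Q$, it induces a lollipop with candy $Q$ whose stick has at least $a+1$ vertices.
  We delete any surplus vertices from the free end of the stick.

  So we may assume that $x$ and $y$ have a common neighbor $w$ in $Q$.
  Delete all vertices outside $V(A)\cup\{y\}\cup V(Q)$; the graph remains connected.
  If $x$ and $y$ are non-adjacent, apply local complementation at $w$.
  This makes them adjacent, and it changes their neighborhoods in $V(Q)$ in the same way.
  Thus in either case $x$ and $y$ are now adjacent and have the same neighbors in $V(Q)$.

  Next apply local complementation at $y$, which removes every edge between $x$ and $V(Q)$; see Figure~\ref{fig:twin}.
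  The graph is still connected, and no adjacency involving a vertex of $A-x$ has changed.
  It is therefore an $(a+1)$-lollipop whose stick is $A$ followed by $y$.
  Its candy is obtained from $Q$ by at most two flips, and so has SC-depth at least $b$ by Lemma~\ref{lem:basic}(a).
\end{proof}

\begin{figure}
  \centering
  \begin{tikzpicture}[v/.style={circle,draw,fill=black,inner sep=0pt,minimum width=3.5pt}]
    \begin{scope}
      \node[v] (p1) at (0,.5) {};
      \node[v] (p2) at (.8,.5) {};
      \node[v,label=above:$x$] (x) at (1.6,.5) {};
      \node[v,label=below:$y$] (y) at (1.6,-.5) {};
      \node[v] (s1) at (3.1,.4) {};
      \node[v] (s2) at (3.1,-.4) {};
      \draw (3.5,0) ellipse (.9 and .95);
      \node at (3.85,0) {$V(Q)$};
      \draw (p1)--(p2)--(x)--(y) (x)--(s1)--(y) (x)--(s2)--(y);
    \end{scope}
    \draw[->] (4.9,0)--node[above]{$*\,y$} (5.9,0);
    \begin{scope}[xshift=6.4cm]
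      \node[v] (p1) at (0,.5) {};
      \node[v] (p2) at (.8,.5) {};
      \node[v,label=above:$x$] (x) at (1.6,.5) {};
      \node[v,label=below:$y$] (y) at (1.6,-.5) {};
      \node[v] (s1) at (3.1,.4) {};
      \node[v] (s2) at (3.1,-.4) {};
      \draw (3.5,0) ellipse (.9 and .95);
      \node at (3.85,0) {$V(Q)$};
      \draw (p1)--(p2)--(x)--(y) (y)--(s1)--(s2)--(y);
    \end{scope}
  \end{tikzpicture}
  \caption{An adjacent twin of the head becomes the new head.}
  \label{fig:twin}
\end{figure}

\begin{proposition}\label{prop:main}
  For all positive integers $a$ and $b$ there is a positive integer $f(a,b)$ such that every graph $G$ with $\scd(G)\ge f(a,b)$ has a vertex-minor that is an $(a,b)$-lollipop.
\end{proposition}
\begin{proof}
  We use induction on $a$, for all $b$ at once.
  We may take $f(1,b):=b+3$.
  Indeed, by Lemma~\ref{lem:basic}(b), $G$ then has a component of SC-depth at least $b+2$.
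  By Lemma~\ref{lem:basic}(c), this component is a $(1,b)$-lollipop with any one of its vertices as the stick.

  Now suppose that $f(a,\cdot)$ has been defined, and fix $b$.
  Let $n:=n(b+2)$ be given by Lemma~\ref{lem:small}.
  Call a graph $H$ \emph{$k$-rich} if it has a connected induced subgraph $Q$ with $\scd(Q)\ge b+2$ and $\abs{V(Q)}\le n$ such that
  \[
    \abs{\{N_H(y)\cap V(Q): y\in V(H)\setminus V(Q)\}}\ge k.
  \]
  A graph with a $k$-rich induced subgraph is itself $k$-rich.
  Set
  \[
    d_0:=b+3\qquad\text{and}\qquad d_{k+1}:=f(a,d_k)\quad\text{for }k\ge0.
  \]

  \begin{claim}
    If $\scd(G)\ge d_k$, then some vertex-minor of $G$ is an $(a+1,b)$-lollipop or is $k$-rich.
  \end{claim}

  For $k=0$ this is Lemma~\ref{lem:small}.
  Assume the claim for $k$, and let $\scd(G)\ge d_{k+1}$.
  Then $G$ has a vertex-minor $L$ that is an $(a,d_k)$-lollipop, say with head $x$ and candy $C$.
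  Apply the claim for $k$ to $C$.
  If it gives an $(a+1,b)$-lollipop, we are done.
  Otherwise some sequence of local complementations makes $C$ a $k$-rich graph.
  Apply the same sequence to $L$.
  By~\eqref{eq:lift}, we obtain an $a$-lollipop $L'$ with head $x$ whose candy $C'$ is $k$-rich.
  Let $Q$ be a subgraph of $C'$ witnessing this.

  If some vertex in $V(C')\setminus V(Q)$ has the same neighbors in $Q$ as $x$, then Lemma~\ref{lem:twin} gives an $(a+1,b)$-lollipop.
  If not, then $x$ contributes a new neighborhood in $Q$, and so $L'$ is $(k+1)$-rich.
  This proves the claim.

  A set of at most $n$ vertices has at most $2^n$ subsets, so no graph is $(2^n+1)$-rich.
  Hence we may take $f(a+1,b):=d_{2^n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $N(t):=f(t,1)$.
  By Lemma~\ref{lem:rd} and Proposition~\ref{prop:main}, a graph of rank-depth at least $N(t)$ has a $t$-lollipop as a vertex-minor.
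  The stick of this lollipop is an induced subgraph isomorphic to $P_t$.
\end{proof}

\section{Pivot-minors}\label{sec:pivot}
\emph{Pivoting} an edge $uv$ replaces $G$ by $G*u*v*u$.
The \emph{pivot-minors} of $G$ are the graphs obtained from it by pivots and vertex deletions; as with vertex-minors, the deletions may be done last.
Pivot-minors of bipartite graphs are bipartite, see Oum~\cite{Oum2005}.

\begin{lemma}\label{lem:twinpivot}
  In Lemma~\ref{lem:twin}, suppose in addition that $L$ is bipartite and $\scd(Q)\ge b+3$.
  Then some pivot-minor of $L$ is an $(a+1,b)$-lollipop.
\end{lemma}
\begin{proof}
  The first case in the proof of Lemma~\ref{lem:twin} uses only deletions.
  In the second case, $x$ and $y$ are non-adjacent because they have the common neighbor $w$.
  So we applied local complementation at $w$ and then at $y$, and one more local complementation at $w$ completes the pivot on the edge $wy$.
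  As $w$ lies in the new candy, \eqref{eq:lift} shows that the result is still an $(a+1)$-lollipop.
  Its candy is obtained from $Q$ by three flips, and so has SC-depth at least $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
  Repeat the proof of Proposition~\ref{prop:main} for bipartite graphs and pivot-minors.
  In the induction step, use Lemma~\ref{lem:twinpivot} in place of Lemma~\ref{lem:twin}, require $\scd(Q)\ge b+3$ in the definition of $k$-rich, and set $n:=n(b+3)$ and $d_0:=b+4$.
  A pivot on an edge of the candy consists of three local complementations at vertices of the candy, so by~\eqref{eq:lift} it can be carried out in the whole lollipop.
  Thus every bipartite graph of sufficiently large SC-depth has a $t$-lollipop as a pivot-minor, and Lemma~\ref{lem:rd} finishes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
For graphs that are not bipartite, the twins in Lemma~\ref{lem:twin} may be adjacent, and then we use a single local complementation rather than a pivot.
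Our argument therefore does not recover the theorem of Ahn, Hendrey, Kwon, and Oum~\cite{AHKO2025} on pivot-minors of general graphs, which has a second outcome consisting of two cliques joined by a half-graph.

The proof gives no explicit value of $N(t)$, because $n(b)$ comes from Higman's lemma.
An explicit bound in Lemma~\ref{lem:small} would make every other constant explicit, but the nested recursion in Proposition~\ref{prop:main} would still give a very large bound.
We do not know the answer to the following question.

\begin{question}
  Does Theorem~\ref{thm:main} hold with $N(t)$ bounded by a polynomial in $t$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AHKO2025}
J.~Ahn, K.~Hendrey, O.~Kwon, and S.~Oum,
\emph{Unavoidable pivot-minors in graphs of large rank-depth},
arXiv:2507.12697, 2025.

\bibitem{DKO2020}
M.~DeVos, O.~Kwon, and S.~Oum,
\emph{Branch-depth: Generalizing tree-depth of graphs},
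European J. Combin. 90 (2020), 103186.

\bibitem{Ding1992}
G.~Ding,
\emph{Subgraphs and well-quasi-ordering},
J. Graph Theory 16 (1992), 489--502.

\bibitem{DMT2024}
J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk,
\emph{Flip-breakability: A combinatorial dichotomy for monadically dependent graph classes},
Proc. STOC 2024.

\bibitem{GHNOO2019}
R.~Ganian, P.~Hlin\v{e}n\'y, J.~Ne\v{s}et\v{r}il, J.~Obdr\v{z}\'alek, and P.~Ossona de Mendez,
\emph{Shrub-depth: Capturing height of dense graphs},
Log. Methods Comput. Sci. 15 (2019), no.~1, Paper No.~7.

\bibitem{GHNOOR2012}
R.~Ganian, P.~Hlin\v{e}n\'y, J.~Ne\v{s}et\v{r}il, J.~Obdr\v{z}\'alek, P.~Ossona de Mendez, and R.~Ramadurai,
\emph{When trees grow low: Shrubs and fast MSO$_1$},
Proc. MFCS 2012, Lecture Notes in Comput. Sci. 7464, 419--430.

\bibitem{GKMW2023}
J.~Geelen, O.~Kwon, R.~McCarty, and P.~Wollan,
\emph{The grid theorem for vertex-minors},
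J. Combin. Theory Ser. B 158 (2023), 93--116.

\bibitem{GHMO2021}
J.~P. Gollin, K.~Hendrey, D.~Mayhew, and S.~Oum,
\emph{Obstructions for bounded branch-depth in matroids},
Adv. Comb. (2021), Paper No.~4.

\bibitem{Higman1952}
G.~Higman,
\emph{Ordering by divisibility in abstract algebras},
Proc. London Math. Soc. (3) 2 (1952), 326--336.

\bibitem{HKOO2016}
P.~Hlin\v{e}n\'y, O.~Kwon, J.~Obdr\v{z}\'alek, and S.~Ordyniak,
\emph{Tree-depth and vertex-minors},
European J. Combin. 56 (2016), 46--56.

\bibitem{KMOW2021}
O.~Kwon, R.~McCarty, S.~Oum, and P.~Wollan,
\emph{Obstructions for bounded shrub-depth and rank-depth},
J. Combin. Theory Ser. B 149 (2021), 76--91.

\bibitem{Mahlmann2025}
N.~M\"ahlmann,
\emph{Forbidden induced subgraphs for bounded shrub-depth and the expressive power of MSO},
arXiv:2501.13903, 2025.

\bibitem{NO2006}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez,
\emph{Tree-depth, subgraph coloring and homomorphism bounds},
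European J. Combin. 27 (2006), 1022--1041.

\bibitem{Oum2005}
S.~Oum,
\emph{Rank-width and vertex-minors},
J. Combin. Theory Ser. B 95 (2005), 79--100.
\end{thebibliography}

\end{document}
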